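\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{B^{\mathrm{br}}}
\newcommand{\tod}{\xrightarrow[n\to\infty]{(d)}}

\title{Outdegrees in large Galton--Watson trees with arbitrary heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study vertices with given outdegrees in size-conditioned Galton--Watson trees
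whose offspring distribution is critical with infinite variance, or subcritical
without exponential moments. No regularity of the tail is assumed. We first
extend Th\'evenin's functional limit theorems to all such distributions: the
fluctuations consist of an explicit Gaussian process and a random linear drift.
We then turn to his conjecture that the counts are asymptotically normal. It is
false in both regimes, and the drift can follow any law. We give a necessary and
sufficient condition for it to hold, and we find the exact range of polynomial
tail bounds which imply it in the critical case. In particular, a lower bound of
order $x^{-\beta}$ on the tail suffices if and only if $\beta<\sqrt2$.
\end{abstract}

\section{Introduction}

The number of vertices with a given outdegree is one of the simplest statistics
of a random tree. For conditioned Galton--Watson (GW) trees, it obeys a law of
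large numbers whatever the offspring distribution \cite{Jan12}. The aim of this
paper is to describe its fluctuations in the same generality.

\paragraph*{Motivations.}
For critical offspring distributions with finite variance, asymptotic normality
goes back to Kolchin \cite{Kol86}, and joint versions are due to Minami
\cite{Min05} and Janson \cite{Jan16}. For related results on subtree counts,
see \cite{BHJ23,RR26}. Labarbe \& Marckert \cite{LM07} followed the number of
leaves along the contour of a uniform plane tree. Th\'evenin \cite{The20}
obtained functional limit theorems for all sets of outdegrees, under finite
variance and in the domain of attraction of a stable law of index in $(1,2]$.
He also proved asymptotic normality for subcritical power laws, by means of
\cite{AL11}, and conjectured that it persists for all heavy tails. The
obstacle is that the underlying random walk then satisfies no local limit
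theorem, and that the tree need not have a scaling limit.

Let $\mu$ be an offspring distribution with mean $m$ and variance
$\sigma^2\in(0,\infty]$. We assume throughout that its support has greatest
common divisor $1$. We call $\mu$ \emph{heavy} if
\[
m=1\ \text{ and }\ \sigma^2=\infty,\qquad\text{or}\qquad
m<1\ \text{ and }\ \sum_k e^{tk}\mu_k=\infty\ \text{ for all }t>0 .
\]
Up to an exponential tilt, which does not affect the conditioned trees, every
$\mu$ with $\mu_0>0$ and $\mu_0+\mu_1<1$ is either heavy or critical with finite
variance \cite{Jan12}. Heavy distributions are thus exactly what is left out by
the main theorem of \cite{The20}.

Let $\cT$ be a $\mu$-GW tree, and let $\cT_n$ be $\cT$ conditioned on having $n$
vertices. For $\cA\subset\Z_+$, an $\cA$-vertex is a vertex with outdegree in
$\cA$. We write $N^\cA(\cT_n)$ for the number of $\cA$-vertices,
$K^\cA_{nt}(\cT_n)$ for their number among the first $\lfloor nt\rfloor$
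vertices in lexicographical order, and $N^\cA_{2nt}(\cT_n)$ for the number of
those which the contour exploration has met by time $\lfloor 2nt\rfloor$. Set
$\bar\mu(x)=\sum_{k>x}\mu_k$ and, with the convention $1/\infty=0$,
\[
\mu_\cA=\sum_{k\in\cA}\mu_k,\qquad c_\cA=\sum_{k\in\cA}(k-m)\mu_k,\qquad
\gamma_\cA=\sqrt{\mu_\cA(1-\mu_\cA)-c_\cA^2/\sigma^2}.
\]

\paragraph*{Evolution of the counts.}
In the critical finite variance case, \cite[Theorem 1.1]{The20} states that
$(K^\cA_{nt}(\cT_n)-nt\mu_\cA)/\sqrt n$ converges to
$\frac{c_\cA}{\sigma}\mathbf e_t+\gamma_\cA B_t$, where $\mathbf e$ is a Brownian
excursion and $B$ an independent Brownian motion. Our first result covers all
other cases. Below, $\br$ is a standard Brownian bridge, and processes converge
in the Skorokhod space $\D$ of functions on $[0,1]$.

\begin{thm}\label{thm:process}
Let $\mu$ be heavy and $\cA\subset\Z_+$.
\begin{itemize}
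\item[(i)] We have
\[
\left(\frac{K^\cA_{nt}(\cT_n)-tN^\cA(\cT_n)}{\sqrt n}\right)_{0\le t\le1}
\tod \sqrt{\mu_\cA(1-\mu_\cA)}\,\br .
\]
\item[(ii)] Assume that $\mu$ is critical. Let $\widehat\mu_n$ be the random
probability measure proportional to $\mu_ke^{\Theta_nk}\one_{k\le\sqrt n}$, where
$\Theta_n$ is chosen so that its mean is the average outdegree of the vertices
of $\cT_n$ with at most $\sqrt n$ children. It exists with probability tending
to $1$, and
\[
\left(\frac{K^\cA_{nt}(\cT_n)-nt\,\widehat\mu_n(\cA)}{\sqrt n}\right)_{0\le t\le1}
\tod \sqrt{\mu_\cA(1-\mu_\cA)}\,B .
\]
\item[(iii)] Assume that $(N^{\{0\}}(\cT_n)-n\mu_0)/\sqrt n$ converges in
distribution along a subsequence. Then there is a real random variable $Y$, whose
law does not depend on $\cA$, such that along this subsequence
\[
\left(\frac{K^\cA_{nt}(\cT_n)-nt\mu_\cA}{\sqrt n}\right)_{0\le t\le1}
\tod\left(\frac{c_\cA}{\sigma}\br_t+\gamma_\cA B_t+c_\cA Yt\right)_{0\le t\le1},
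\]
with $\br$, $B$ and $Y$ independent.
\item[(iv)] We have
$\sup_t|N^\cA_{2nt}(\cT_n)-K^\cA_{nt}(\cT_n)|/\sqrt n\to0$ in probability, so
that (i)--(iii) also hold for the contour exploration.
\end{itemize}
\end{thm}

In contrast with the critical finite variance case, the Gaussian part is
asymptotically independent of the Lukasiewicz path whenever the latter has a
scaling limit (Proposition \ref{prop:indep}).

\paragraph*{Asymptotic normality of the counts.}
The conjecture in \cite[Section 6]{The20} predicts that, for every heavy $\mu$,
\begin{equation}\label{eq:conj}
\frac{N^\cA(\cT_n)-n\mu_\cA}{\sqrt n}\tod\mathcal N\big(0,\mu_\cA(1-\mu_\cA)\big)
\qquad\text{for all }\cA\subset\Z_+ .
\end{equation}
We determine exactly when this is true. Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ with
law $\mu$, and $S_n=\sum_{i\le n}(\xi_i-1)$.

\begin{thm}\label{thm:criterion}
For a heavy distribution $\mu$, the following are equivalent.
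\begin{itemize}
\item[(a)] The convergence in \eqref{eq:conj} holds for $\cA=\{0\}$.
\item[(b)] For every $\cA\subset\Z_+$, the process
$(K^\cA_{nt}(\cT_n)-nt\mu_\cA)/\sqrt n$ converges in distribution to
$\sqrt{\mu_\cA(1-\mu_\cA)}\,B$. In particular, \eqref{eq:conj} holds.
\item[(c)] As $n\to\infty$, uniformly over integers $|b|\le\sqrt n$,
\[
\begin{cases}
\P(S_n=b-1)\sim\P(S_n=-1)&\text{if $\mu$ is critical,}\\
\P(|\cT|=n+b)\sim\P(|\cT|=n)&\text{if $\mu$ is subcritical.}
\end{cases}
\]
\end{itemize}
\end{thm}

For instance, \eqref{eq:conj} fails for subcritical laws with
$\mu_k\sim ce^{-k^\gamma}$ and $1/2\le\gamma<1$ (Corollary \ref{cor:weibull}).
This particular failure is foreshadowed by the work of Nagaev \cite{Nag68} and
of Armend\'ariz, Grosskinsky \& Loulakis \cite{AGL13}. For such tails they find
that the bulk of a conditioned sample is shifted, and \cite{AGL13} obtains a
Brownian bridge plus a Gaussian drift as the limit of its recentered partial
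sums. Our next result shows that in general no change of normalization rescues
the conjecture, and that nothing can be added to Theorem \ref{thm:process} (iii)
about the law of $Y$.

\begin{thm}\label{thm:alllaws}
Let $\varphi:\Z_+\to\R_+$ satisfy $\varphi(k)=o(k^2)$. There exist a critical
heavy distribution with $\sum_k\varphi(k)\mu_k<\infty$, and a subcritical heavy
distribution with all moments finite, which both have the following property. For
every probability measure $\rho$ on $\R$, the convergence of Theorem
\ref{thm:process} (iii) holds along some subsequence with $Y$ of law $\rho$. For
these distributions, no affine normalization of the number of leaves of $\cT_n$
converges to a nondegenerate Gaussian law.
\end{thm}

On the other hand, the conjecture is true for critical distributions whose tail
does not oscillate too much, and the admissible amount of oscillation can be
computed.

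\begin{thm}\label{thm:threshold}
Fix $1\le\alpha\le\beta<2$. The convergence \eqref{eq:conj} holds for every
critical $\mu$ which satisfies, for some $c_0,C_0>0$ and all $x\ge1$,
\begin{equation}\label{eq:tails}
c_0x^{-\beta}\le\bar\mu(x)\le C_0x^{-\alpha},
\end{equation}
if and only if
\begin{equation}\label{eq:phase}
\frac1\alpha-\frac1\beta<1-\frac\beta2 .
\end{equation}
\end{thm}

The upper bound with $\alpha=1$ is automatic, and \eqref{eq:phase} then reads
$\beta<\sqrt2$. The theorem also gives \eqref{eq:conj} for every critical $\mu$
whose tail is regularly varying with index in $(-2,-1]$, including the Cauchy
case. We only condition on the total number of vertices; the other conditionings
of \cite{The20} are not treated here.

Let us outline the proofs. We freeze the vertices with more than about $\sqrt n$
children, which we call hubs. Truncating and tilting in this way is classical in
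the study of large deviations; the point is that at this level the remaining
outdegrees \emph{always} satisfy a local limit theorem (Section \ref{sec:hubs}).
The tilt is a function of the hubs and produces the drift $Y$. In Section
\ref{sec:evolution} we follow the scheme of \cite{The20}, namely absolute
continuity and then a cyclic shift, with a stability property of the shift in
place of a scaling limit. Theorem \ref{thm:criterion} is proved in Section
\ref{sec:normality}, and the last two theorems in Section \ref{sec:examples}.

\section{Background on trees and random walks}

The letters $c,C$ denote positive constants which may change from line to line,
and $(n)_\ell=n(n-1)\cdots(n-\ell+1)$. We set
\[
\pi_{n,b}=\P(S_n=b-1),\qquad\pi_n=\pi_{n,0}.
\]

\paragraph{The cyclic lemma.}
We have $\P(|\cT|=n)=\pi_n/n$. Moreover, let $\tau$ be the first time at which
$(S_j)_{0\le j\le n}$ is minimal. Given $S_n=-1$, the sequence
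$(\xi_{\tau+1},\ldots,\xi_{\tau+n})$, with indices modulo $n$, is distributed as
the list of outdegrees of $\cT_n$ in lexicographical order
\cite[Chapter 6]{Pit06}. We always construct $\cT_n$ in this way. Its Lukasiewicz
path is $W_j(\cT_n)=\sum_{i\le j}(\xi_{\tau+i}-1)$.

\paragraph{Two results on heavy distributions.}

\begin{thm}[Janson {\cite[Theorem 11.4]{Jan12}}]\label{thm:lln}
Let $\mu$ be heavy and $b=o(n)$. Given $S_n=b-1$, for each $k$ the proportion of
indices $i\le n$ with $\xi_i=k$ tends to $\mu_k$ in probability.
\end{thm}

\begin{thm}[Addario-Berry \& Donderwinkel {\cite[Theorems 1 and 2]{AD24}}]
\label{thm:height}
If $\mu$ is heavy, the height of $\cT_n$ is $o_\P(\sqrt n)$.
\end{thm}

\paragraph{Classical tools.}
For a walk of length $n$ with exchangeable increments, the first time of the
minimum has the same law as the number of strictly negative partial sums (Sparre
Andersen, see \cite[Section XII.8]{Fel71}). If $X_i$ are independent with
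symmetrizations $X_i^s$, then for $u>0$ \cite{Ess68},
\begin{equation}\label{eq:esseen}
\sup_{x}\P\Big(\Big|\sum_i X_i-x\Big|\le u\Big)\le
C\Big(\sum_i\E\big[(X_i^s/u)^2\wedge1\big]\Big)^{-1/2}.
\end{equation}
Finally, if real numbers $a_1,\ldots,a_n$ with average $\bar a$ are put in uniform
random order, the maximal inequality for sampling without replacement gives
\begin{equation}\label{eq:sampling}
\E\Big[\max_j\Big|\sum_{i\le j}(a_i-\bar a)\Big|^2\Big]\le C\sum_i a_i^2 .
\end{equation}

\section{Joint distribution of small and large outdegrees}\label{sec:hubs}

From now on $\mu$ is heavy. The definitions and results of this section and the
next one apply along any sequence of sizes $n\to\infty$.

\subsection{Hubs and tilts}

A \emph{cutoff} is a sequence of integers $M=M_n\to\infty$ such that
$\varepsilon=M/\sqrt n$ satisfies
\[
\begin{cases}
\varepsilon\to1&\text{if $\mu$ is critical,}\\
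\varepsilon\to0\ \text{ and }\ \sqrt n\,\bar\mu(M)e^{C/\varepsilon^2}\to0
\text{ for every }C&\text{if $\mu$ is subcritical.}
\end{cases}
\]
Cutoffs exist because $x\bar\mu(x)\to0$, and a cutoff for $n$ is also a cutoff
for any $n'\sim n$. Fix one. For $t\in\R$ put
\[
Z_t=\sum_{k\le M}\mu_ke^{tk},\qquad\nu_t(k)=\frac{\mu_ke^{tk}}{Z_t}\one_{k\le M},
\]
and let $m_t$ and $v_t$ be the mean and the variance of $\nu_t$. Then
$\partial_t\log Z_t=m_t$, $\partial_tm_t=v_t$ and $\log Z_0=o(n^{-1/2})$. We also
set
\[
g(\theta)=\theta-\log(Z_\theta/Z_0)=\int_0^\theta(1-m_t)\,dt,\qquad
w(r,s)=\P\Big(\max_{i\le r}\xi_i\le M,\ \sum_{i\le r}\xi_i=s\Big).
\]

An outdegree larger than $M$ is a \emph{hub}, and the others are \emph{light}. A
\emph{configuration} $h$ is a finite multiset of hubs. We write $h_k$ for the
multiplicity of $k$, $h(I)=\sum_{k\in I}h_k$, $\ell=\sum_kh_k$ and
$H=\sum_k(k-1)h_k\ge M\ell$. If $S_n=b-1$ and the hubs among
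$\xi_1,\ldots,\xi_n$ form $h$, then there are $r=n-\ell$ light values, with sum
$s=r-1+b-H$. This event has probability
\begin{equation}\label{eq:weight}
P_{n,b}(h)=(n)_\ell\prod_k\frac{\mu_k^{h_k}}{h_k!}\;w(r,s).
\end{equation}
The \emph{tilt} of $h$ at $(n,b)$ is the number $\theta$ such that $m_\theta=s/r$
(we take $\theta=0$ if there is none). Thus
\begin{equation}\label{eq:tilt}
1-m_\theta=\frac{1+H-b}{n-\ell},\qquad\text{and}\qquad
\frac\ell n\le\frac{1-m_\theta}{M}\quad\text{when }b=0 .
\end{equation}
Let $\cH_n$ be the configuration of $\cT_n$, $L_n$ its number of hubs and
$\Theta_n$ its tilt at $(n,0)$. The central quantity of the paper is
\[
Y_n=\sqrt n\,\Theta_n .
\]

We always take $b=O(\sqrt n)$. A sequence of pairs $(r,s)$, or of configurations
at $(n,b)$, is \emph{regular} if $r\sim n$ and $m-o(1)\le s/r\le1+o(1)$. Given
$S_n=b-1$, the conditions $r\sim n$ and $s/r\le1+o(1)$ are automatic. By Theorem
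\ref{thm:lln}, there is $\delta_n\to0$ such that $s/r\ge m-\delta_n$ with
conditional probability tending to $1$. An estimate which holds along every
regular sequence holds uniformly on this event, so we simply speak of regular
configurations.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(i)] If $(r,s)$ is regular, then $m_\theta=s/r$ has a solution for large
$n$, and $\theta\to0$. Uniformly for $t$ between $0$ and $\theta$, we have
$Z_t\to1$, $\nu_t\to\mu$, $\liminf m_t\ge m$ and $\liminf v_t\ge\sigma^2$.
\item[(ii)] Uniformly for $t=O(n^{-1/2})$, we have $Z_t\to1$, $m_t\to m$,
$v_t\to\sigma^2$ and $\partial_t\nu_t(\cA)\to c_\cA$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\delta>0$. Then $m_{-\delta}$ converges to a limit smaller than $m$, while
$m_\delta\to\infty$ since $\mu$ has no exponential moment. This gives the
existence of $\theta$ and $\theta\to0$. The laws $\nu_t$ have bounded means, hence
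are tight, and $Z_t\nu_t(k)\to\mu_k$ for each $k$. So $Z_t\to1$ and
$\nu_t\to\mu$, and Fatou's lemma completes (i). In (ii) we have
$\nu_t(k)\le C\mu_k$ and $\partial_t\nu_t(\cA)=\sum_{k\in\cA}(k-m_t)\nu_t(k)$. We
conclude by dominated convergence, and by Fatou's lemma for $v_t$ if
$\sigma=\infty$.
\end{proof}

\subsection{Local estimates}

\begin{lem}\label{lem:llt}
Let $\nu=\nu^{(n)}$ be laws on $\{0,\ldots,M\}$, with mean $m_\nu$ and variance
$v$, which converge to a law $\nu_\infty$ charging $0$ and whose support has
greatest common divisor $1$. Assume that $M\to\infty$, and either that
$M=o(\sqrt n)$, or that $M=O(\sqrt n)$ and $\nu_\infty$ has infinite variance. If
$r\asymp n$ and the $\eta_i$ are i.i.d.\ with law $\nu$, then
\[
\sup_{s\in\Z}\Big|\sqrt{2\pi rv}\;\P(\eta_1+\cdots+\eta_r=s)
-e^{-(s-rm_\nu)^2/(2rv)}\Big|\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Let $\phi$ be the characteristic function of $\nu$. Since $M=o(\sqrt{rv})$,
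Lindeberg's theorem applies. From $1-|\phi(t)|^2=\E[1-\cos(t(\eta_1-\eta_2))]$ we
get $|\phi(t)|\le e^{-vt^2/4}$ for $|t|\le1/M$. By Fourier inversion, it remains
to show that $\int_{1/M}^\pi|\phi|^r=o((rv)^{-1/2})$.

For $i\ge1$ let $I_i=[i/M,(i+1)/M]\cap[0,\pi]$ and
$\epsilon_i=\sup_{I_i}|\phi|^{r/2}$. Keeping finitely many atoms of $\nu_\infty$
shows that $1-|\phi(t)|^2\ge ct^2$ on $[0,\pi]$, whence
$\epsilon_i\le e^{-cri^2/M^2}\le e^{-c'i^2}$. For fixed $i$ we also have
$\epsilon_i\to0$. This is clear if $M=o(\sqrt n)$, and otherwise
$(1-|\phi(t)|^2)/t^2\to\infty$ uniformly on $I_i$ by Fatou's lemma. Hence
$\sum_i\epsilon_i\to0$.

The function $\psi=|\phi|^{2\lfloor r/4\rfloor}$ is a nonnegative characteristic
function, and $\chi(t)=(1-M|t|)_+$ has a nonnegative Fourier transform.
Therefore, for every $t_0$,
\[
\int\psi(t)\chi(t-t_0)\,dt\le\int\psi(t)\chi(t)\,dt\le C(rv)^{-1/2}.
\]
Taking for $t_0$ the center of $I_i$ gives
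$\int_{I_i}|\phi|^r\le2C\epsilon_i(rv)^{-1/2}$, and we sum over $i$.
\end{proof}

Let $(r,s)$ be regular with $m_\theta=s/r$. The quantity
$Z_\theta^{-r'}e^{\theta s'}w(r',s')$ is the probability that $r'$ independent
variables with law $\nu_\theta$ have sum $s'$. Lemmas \ref{lem:basic} and
\ref{lem:llt} thus give
$w(r,s)\sim Z_\theta^re^{-\theta s}(2\pi nv_\theta)^{-1/2}$ and, for $r'\sim n$
and uniformly in $s'$,
\begin{equation}\label{eq:wratio}
\frac{w(r',s')}{w(r,s)}=Z_\theta^{r'-r}e^{-\theta(s'-s)}
\Big(e^{-(s'-r'm_\theta)^2/(2nv_\theta)}+o(1)\Big).
\end{equation}
Consequently, if $h$ is regular at $(n,b)$ with tilt $\theta$, and $a=o(n)$,
\begin{equation}\label{eq:ratio}
\frac{P_{n+a,b'}(h)}{P_{n,b}(h)}=\frac{(n+a)_\ell}{(n)_\ell}\,Z_0^a\,
e^{-ag(\theta)-\theta(b'-b)}
\Big(e^{-(a(1-m_\theta)+b'-b)^2/(2nv_\theta)}+o(1)\Big).
\end{equation}
Note that $\log((n+a)_\ell/(n)_\ell)$ has the sign of $a$ and is $O(|a|\ell/n)$.

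We shall also add hubs. Let $h'$ be obtained by adding $\mathbf k=(k_1,\ldots,k_j)$
to $h$, and let $(r,s)$ and $(r',s')=(r-j,s-\sum k_i)$ be the corresponding pairs
at $(n,0)$. Let $\mathsf n(h',\mathbf k)$ be the number of ordered $j$-tuples of
distinct hubs of $h'$ with values $k_1,\ldots,k_j$, so that
$\sum_{\mathbf k\in I^j}\mathsf n(h',\mathbf k)=(h'(I))_j$. By \eqref{eq:weight},
when $w(r,s)>0$,
\begin{equation}\label{eq:add}
\mathsf n(h',\mathbf k)\,P_{n,0}(h')=(r)_j\,\mu_{k_1}\cdots\mu_{k_j}\,
\frac{w(r',s')}{w(r,s)}\,P_{n,0}(h).
\end{equation}

\begin{lem}\label{lem:few}
If $\mu$ is critical, then $L_n=o_\P(\sqrt n)$. If $\mu$ is subcritical, then
$L_n\one_{Y_n\le\varepsilon^{-2}}=o_\P(\sqrt n)$.
\end{lem}

\begin{proof}
In the critical case $m_{\Theta_n}\to1$ in probability, and we use
\eqref{eq:tilt}. In the subcritical case, fix $R>0$ and let $I=(M,R\sqrt n]$. Take
$j=1$ and $k\in I$ in \eqref{eq:add}, with $h'$ regular of tilt at most
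$\varepsilon^{-2}/\sqrt n$. By \eqref{eq:wratio} based at $(r',s')$, we have
$w(r,s)/w(r',s')\ge c_Re^{-R/\varepsilon^2}$. Summing over $h'$ and $k$,
\[
\E\big[\cH_n(I);\ \cH_n\text{ regular},\ Y_n\le\varepsilon^{-2}\big]
\le C_R\,n\bar\mu(M)e^{R/\varepsilon^2}=o(\sqrt n).
\]
There are at most $\sqrt n/R$ other hubs, and $R$ is arbitrary.
\end{proof}

\section{Evolution of the counts along an exploration}\label{sec:evolution}

\subsection{Depth-first exploration}

For a configuration $h$ with tilt $\theta$ at $(n,0)$, set
$\Gamma(h)=r\nu_\theta(\cA)+h(\cA)$, and define
\[
F_n(t)=\frac{K^\cA_{nt}(\cT_n)-t\,\Gamma(\cH_n)}{\sqrt n}.
\]

\begin{prop}\label{prop:cond}
Let $h$ be a regular sequence of configurations such that
$v_\theta\to v_\infty\in[\sigma^2,\infty]$, and put
$\varrho=c_\cA/\sqrt{v_\infty}$. Given $\cH_n=h$, the process $F_n$ converges in
distribution to
\[
G=\varrho\,\br+\sqrt{\mu_\cA(1-\mu_\cA)-\varrho^2}\;B,
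\]
where $\br$ and $B$ are independent.
\end{prop}

To control the cyclic shift we use the next lemma, a discrete counterpart of the
uniqueness of the minimum for bridges with exchangeable increments \cite{Kni96}.
It is proved after the proposition.

\begin{lem}\label{lem:argmin}
For each $n$, let $x_1,\ldots,x_n\ge-1$ be integers with sum $-1$, and assume that
$D_n=(\sum_i x_i^2)^{1/2}\to\infty$. Let $(X_j)_{0\le j\le n}$ be the walk with
these increments in uniform random order, and let $\delta_n\to0$. Then:
\begin{itemize}
\item[(i)] $\sum_{j\le n}\P(|X_j|\le\delta_nD_n)=o(n)$;
\item[(ii)] the set $\{j:X_j\le\min X+\delta_nD_n\}$ has diameter $o_\P(n)$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:cond}]
We work with $(\xi_1,\ldots,\xi_n)$ given $S_n=-1$ and $h$. The hubs occupy
uniformly chosen positions. Independently, the light values
$\eta_1,\ldots,\eta_r$, read from left to right, are i.i.d.\ with law $\nu_\theta$
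conditioned on having sum $s=rm_\theta$.

\emph{Step 1: light values.} Set
\[
U_n(t)=\frac1{\sqrt{rv_\theta}}\sum_{i\le rt}(\eta_i-m_\theta),\qquad
G_n(t)=\frac1{\sqrt r}\sum_{i\le rt}\big(\one_{\eta_i\in\cA}-\nu_\theta(\cA)\big).
\]
The covariance of $\eta_1$ and $\one_{\eta_1\in\cA}$ under $\nu_\theta$ is
bounded. If $v_\infty<\infty$, it tends to $c_\cA$ by uniform integrability. The
increments of $U_n$ and $G_n$ are uniformly small. Hence, without the
conditioning, $(U_n,G_n)$ converges to
$(B',\varrho B'+\sqrt{\mu_\cA(1-\mu_\cA)-\varrho^2}B)$, where $B'$ is a Brownian
motion independent of $B$. Fix $u<1$. By Lemma \ref{lem:llt}, the conditioning
gives $(\eta_i)_{i\le ur}$ the density
\begin{equation}\label{eq:density}
(1-u)^{-1/2}\exp\big(-U_n(u)^2/(2(1-u))\big)+o(1),
\end{equation}
uniformly. In the limit, this density turns $B'$ into a bridge on $[0,u]$.
Tightness on $[1/2,1]$ follows by reversing the sequence $(\eta_i)$. So, under the
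conditioning, $(U_n,G_n)\to(\br,G)$. By Skorokhod's representation theorem, we may
assume that the convergence is uniform and almost sure, and that all these
variables are independent of the arrangement of the hubs.

\emph{Step 2: inserting the hubs.} Let $\lambda_j$ be the number of light values
among $\xi_1,\ldots,\xi_j$. Apply \eqref{eq:sampling} to the indicator of being a
hub, and to that of being a hub in $\cA$. As $\ell=o(n)$, we get
$\max_j|\lambda_j-jr/n|=o_\P(\sqrt n)$ and
\begin{equation}\label{eq:unshifted}
\sup_t\Big|\frac1{\sqrt n}\Big(\sum_{i\le nt}\one_{\xi_i\in\cA}-t\,\Gamma(h)\Big)
-G_t\Big|\longrightarrow0\quad\text{in probability.}
\end{equation}

\emph{Step 3: the shift.} Let $\widetilde S$ be the walk obtained from $S$ by
replacing each light $\xi_i$ by $m_\theta$. It depends only on the arrangement of
the hubs, and $S_j=\widetilde S_j+\sqrt{rv_\theta}\,U_n(\lambda_j/r)$. Put
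$D_n^2=\sum_{i\le n}(\xi_i-1)^2$. We claim that $D_n/\sqrt n\to\infty$ in
probability, and that there is a process $S^*$ independent of $G$ with
\begin{equation}\label{eq:star}
\max_j|S_j-S_j^*|=o_\P(D_n).
\end{equation}
If $v_\infty=\infty$, then $\varrho=0$ and we take
$S^*_j=\widetilde S_j+\sqrt{rv_\theta}\,\br_{j/n}$, which makes an error
$o_\P(\sqrt{nv_\theta})$. Without the conditioning,
$\sum_{i\le r/2}(\eta_i-1)^2$ has mean at least $\lfloor r/2\rfloor v_\theta$ and
variance $O(rM^2v_\theta)=o((rv_\theta)^2)$. As the density \eqref{eq:density} is
bounded, $D_n^2\ge rv_\theta/4$ with probability tending to $1$. If
$v_\infty<\infty$, we take $S^*=\widetilde S$, which makes an error
$O_\P(\sqrt n)$. In this case $\mu$ is subcritical and $m_\theta\to m$ by uniform
integrability, so $H\sim(1-m)n$ and $D_n^2\ge MH\gg n$. This proves the claim.

Let $\tau^*$ be the first time at which $S^*$ is minimal. By \eqref{eq:star},
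$S_{\tau^*}\le\min S+o_\P(D_n)$. Lemma \ref{lem:argmin} (ii), applied given the
multiset of all the $\xi_i$, yields $\tau-\tau^*=o_\P(n)$. Write $G^{(u)}$ for the
process whose increments are those of $G$ shifted cyclically by $u$. By
\eqref{eq:unshifted}, the cyclic lemma and the continuity of $G$, we have
$F_n-G^{(\tau^*/n)}\to0$ uniformly, in probability. Finally, $G^{(u)}$ has the law
of $G$ for each fixed $u$. Hence $G^{(\tau^*/n)}$ has the law of $G$, and it is
independent of $S^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:argmin}]
Let $u=\delta_nD_n$. Increasing $\delta_n$, we may assume that $u\ge1$.

(i) Let $V,V_1,\ldots,V_n$ be independent and uniform on $[0,1]$. If $J$ is
uniform on $\{0,\ldots,n\}$, then $X_J$ has the law of
$\Xi=\sum_ix_i\one_{V_i\le V}$. We must show that $\P(|\Xi|\le u)\to0$. Passing to
a subsequence, we may assume that $Q=\sum_i((x_i/u)^2\wedge1)$ tends to infinity
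or is bounded. In the first case, \eqref{eq:esseen} gives
$\P(|\Xi|\le u\mid V)\le C(V(1-V)Q)^{-1/2}$, which suffices. In the second case,
at most $Q$ of the $x_i$ exceed $u$, and the squares of the others add up to at
most $Qu^2$. So the sum $T$ of the large ones satisfies $T^2\ge D_n^2-Qu^2\gg u^2$.
Given $V$, the contribution of the others to $\Xi$ has mean $-(T+1)V$ and variance
at most $Qu^2$. The contribution of the large ones lies in a deterministic set
with at most $2^Q$ points. Thus $|\Xi|\le u$ forces $V$ to be within
$O_\P(u/T)=o_\P(1)$ of a deterministic set of bounded cardinality. This has
vanishing probability.

(ii) Let $\lambda=\sqrt{\delta_n}D_n/n$, and let $\tau_\pm$ be the first time at
which $X_j\pm\lambda j$ is minimal. Then $\tau_+\le\tau_-$. By the theorem of
Sparre Andersen and (i),
\[
\E[\tau_--\tau_+]=\sum_{j=1}^n\P(-\lambda j\le X_j<\lambda j)=o(n).
\]
Assume that $X_j\le\min X+u$. Then $\lambda(\tau_+-j)\le X_j-X_{\tau_+}\le u$ and
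likewise $\lambda(j-\tau_-)\le u$. Since $u/\lambda=\sqrt{\delta_n}\,n$, the
result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:process} (i) and (ii)]
The process in (i) is $F_n(t)-tF_n(1)$. Whatever the value of $v_\infty$,
$G_t-tG_1$ is a Brownian bridge multiplied by $\sqrt{\mu_\cA(1-\mu_\cA)}$. Since
$\cH_n$ is regular with probability tending to $1$, (i) follows by extracting
subsequences. For (ii), take $M=\lfloor\sqrt n\rfloor$, so that
$\widehat\mu_n=\nu_{\Theta_n}$. Necessarily $v_\infty=\infty$, and
$\Gamma(\cH_n)=n\widehat\mu_n(\cA)+o_\P(\sqrt n)$ by Lemma \ref{lem:few}.
\end{proof}

Assertion (iii) is contained in the following statement, which identifies $Y$.

\begin{prop}\label{prop:Y}
For any cutoff and along any subsequence, $(N^{\{0\}}(\cT_n)-n\mu_0)/\sqrt n$
converges in distribution if and only if $Y_n$ does. In this case the convergence
of Theorem \ref{thm:process} (iii) holds with $Y$ the limit of $Y_n$.
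\end{prop}

\begin{proof}
Assume that $Y_n\to Y$. Lemmas \ref{lem:basic} (ii) and \ref{lem:few}, together
with $\nu_0(\cA)=\mu_\cA+o(n^{-1/2})$, give $v_{\Theta_n}\to\sigma^2$ in
probability and
\[
\Gamma(\cH_n)=n\mu_\cA+c_\cA\sqrt n\,Y_n+o_\P(\sqrt n).
\]
As $Y_n$ is a function of $\cH_n$, Proposition \ref{prop:cond} yields the stated
convergence.

Conversely, assume that the normalized number of leaves converges. By Proposition
\ref{prop:cond},
$N^{\{0\}}(\cT_n)=(n-L_n)\mu_0/Z_{\Theta_n}+O_\P(\sqrt n)$. Taking logarithms,
\[
\log\frac n{n-L_n}+\int_0^{\Theta_n}m_t\,dt=O_\P(n^{-1/2}).
\]
If $\Theta_n\ge0$, both terms are nonnegative. If $\Theta_n<0$, the first one is
$o_\P(n^{-1/2})$ by Lemma \ref{lem:few}. Since $m_t\ge m/2$ in the integral, $Y_n$
is tight. If $Y$ is a subsequential limit, then
$\gamma_{\{0\}}B_1+c_{\{0\}}Y$ is the limit law for the leaves. This determines
the characteristic function of $Y$, because $c_{\{0\}}=-m\mu_0\ne0$.
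\end{proof}

\begin{prop}\label{prop:indep}
In the setting of Theorem \ref{thm:process} (ii) or (iii), assume that
$(W_{\lfloor nt\rfloor}(\cT_n)/a_n)_t$ converges in distribution in $\D$ for some
$a_n>0$. Then $F_n$ is asymptotically independent of this process and, in case
(iii), of the pair formed by this process and $Y_n$.
\end{prop}

\begin{proof}
Here $v_\infty=\sigma^2$, so the law of $G$ does not depend on $h$. Perform the
coupling in the proof of Proposition \ref{prop:cond} for each $h$. By Lemma
\ref{lem:argmin} (i), $D_n=O_\P(\max_j|S_j|)$, and
$\max_j|S_j|\le1+\max_jW_j(\cT_n)=O_\P(1+a_n)$. View paths as functions on a
circle. Up to an error $1$, $W(\cT_n)$ is the rotation of $S-\min S$ by $\tau$.
Let $W^*$ be the rotation of $S^*-\min S^*$ by $\tau^*$. By \eqref{eq:star}, $W^*$
is uniformly within $o_\P(a_n)$ of a rotation of $W(\cT_n)$ by $o_\P(n)$.
Rotations act equicontinuously on compact subsets of $L^1$, so
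$(W_{\lfloor nt\rfloor}(\cT_n)-W^*_{\lfloor nt\rfloor})/a_n\to0$ in $L^1[0,1]$, in
probability. Since $G^{(\tau^*/n)}$ is independent of $(\cH_n,W^*)$, every joint
subsequential limit is a product measure.
\end{proof}

\subsection{Contour exploration}

\begin{proof}[Proof of Theorem \ref{thm:process} (iv)]
The contour exploration discovers the vertices in lexicographical order. If it is
at height $C_k$ at time $k\le2n-2$, it has made $(k+C_k)/2$ upward steps, so it
has met $1+(k+C_k)/2$ vertices, as noted in \cite[Section 4.2]{The20}. Hence
$|N^\cA_{2nt}(\cT_n)-K^\cA_{nt}(\cT_n)|$ is at most $2$ plus the height of
$\cT_n$, and Theorem \ref{thm:height} applies.
\end{proof}

\section{A criterion for asymptotic normality}\label{sec:normality}

We now prove Theorem \ref{thm:criterion}. By Proposition \ref{prop:Y} and a
comparison of characteristic functions, (a) is equivalent to
\begin{equation}\label{eq:Ylimit}
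Y_n\tod\mathcal N(0,1/\sigma^2),
\end{equation}
where the limit is $0$ if $\sigma=\infty$. In particular, \eqref{eq:Ylimit} does
not depend on the cutoff. For such a $Y$ and $\sigma<\infty$, the process
$\br_t+\sigma Yt$ is a Brownian motion. So \eqref{eq:Ylimit} implies (b) in all
cases, and (b) clearly implies (a). It remains to show that \eqref{eq:Ylimit} is
equivalent to (c).

\subsection{Subcritical distributions}

Condition (c) means that $\pi_{n+a}\sim\pi_n$ uniformly for $|a|\le\sqrt n$. Let
$a/\sqrt n\to x$. For $h$ regular at $(n,0)$, \eqref{eq:ratio} gives
\begin{equation}\label{eq:subratio}
\log\frac{P_{n+a,0}(h)}{P_{n,0}(h)}=-ag(\theta)
-\frac{x^2(1-m_\theta)^2}{2v_\theta}+O\Big(\frac\ell{\sqrt n}\Big)+o(1).
\end{equation}
When $\ell=o(\sqrt n)$ and $\sqrt n\theta\to y$, the ratio therefore tends to
\[
\psi_x(y)=\exp\big(-x(1-m)y-x^2(1-m)^2/(2\sigma^2)\big).
\]
If $Y_n\to Y$ along a subsequence, then Lemma \ref{lem:few} and Fatou's lemma
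show that, along it,
\begin{equation}\label{eq:fatou}
\liminf\pi_{n+a}/\pi_n\ge\E[\psi_x(Y)] .
\end{equation}
Under \eqref{eq:Ylimit} the right-hand side equals $1$. Exchanging the roles of
$n$ and $n+a$, we obtain (c).

Now assume (c). We first show that $Y_n$ is tight. Evaluated at $\cH_n$, the ratio
in \eqref{eq:subratio} has expectation at most $\pi_{n+a}/\pi_n$, so its logarithm
is bounded above in probability. Taking $a=\pm\lfloor\sqrt n\rfloor$ gives
\[
\sqrt n\,|g(\Theta_n)|\le CL_n/\sqrt n+O_\P(1).
\]
If $Y_n\le\varepsilon^{-2}$, then $L_n/\sqrt n$ is negligible by Lemma
\ref{lem:few}. Otherwise $1/M\le\varepsilon\Theta_n$, and \eqref{eq:tilt} gives
$L_n/n\le\varepsilon\Theta_n(1-m_{\Theta_n})\le\varepsilon g(\Theta_n)$. Thus
$\sqrt n\,g(\Theta_n)$ is tight. We have $m_t\le1$ between $0$ and $\Theta_n$, and
$m_t\to m$ for $t=O(n^{-1/2})$. So for each fixed $R$ and large $n$,
$\sqrt n\,|g(\Theta_n)|\ge\frac{1-m}2(|Y_n|\wedge R)$. Hence $Y_n$ is tight, and
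this holds for every cutoff.

Let $Y$ be a subsequential limit, and let $|x|<1$. By \eqref{eq:fatou},
$\E[\psi_x(Y)]\le1$. For the reverse inequality, fix $\delta>0$ and use the cutoff
$M_n$ at size $n+a$. By tightness and Lemma \ref{lem:few}, there is $R$ such that
the configurations with $\ell=o(\sqrt n)$ and with tilt at $(n+a,0)$ bounded by
$R/\sqrt n$ in absolute value carry a fraction at least $1-\delta$ of
$\pi_{n+a}$. Passing from $(n+a,0)$ to $(n,0)$ changes $s/r$ by $O(n^{-1/2})$. By
Lemma \ref{lem:basic} (ii), these configurations have $|\theta|\le R'/\sqrt n$ at
$(n,0)$, for some $R'$. Therefore
\[
1-\delta\le\limsup\E\big[\psi_x(Y_n);|Y_n|\le R'\big]\le\E[\psi_x(Y)].
\]
So $\E[\psi_x(Y)]=1$ for $|x|<1$, which identifies $Y$ as
$\mathcal N(0,1/\sigma^2)$. \qed

\begin{cor}\label{cor:weibull}
If $\mu$ is subcritical and heavy, and $\sum_ke^{\delta\sqrt k}\mu_k<\infty$ for
some $\delta>0$, then \eqref{eq:conj} fails for $\cA=\{0\}$.
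\end{cor}

\begin{proof}
Iterating (c) would give $\log\pi_n=o(\sqrt n)$. However, with
$t=\delta/(2\sqrt n)$, dominated convergence gives
$\E[e^{t\xi_1};\xi_1\le n]\le1+t(m+o(1))$. Hence
$\pi_n\le e^{-t(n-1)+nt(m+o(1))}\le e^{-c\sqrt n}$.
\end{proof}

\subsection{Critical distributions}\label{ssec:critical}

Take $M=\lfloor\sqrt n\rfloor$. Here $v_\theta\to\infty$, so for $h$ regular at
$(n,0)$ and $|b|\le\sqrt n$, \eqref{eq:ratio} reads
\begin{equation}\label{eq:critratio}
P_{n,b}(h)=(1+o(1))\,e^{-\theta b}\,P_{n,0}(h).
\end{equation}
If (c) holds, taking $b=\pm M$ shows that
$\E[\cosh(M\Theta_n);\cH_n\text{ regular}]\le1+o(1)$, whence $Y_n\to0$.

Conversely, assume that $Y_n\to0$ in probability, and let $|b|\le\sqrt n$. By
\eqref{eq:critratio}, $\liminf\pi_{n,b}/\pi_n\ge1$. The difficulty is to exclude
configurations which are rare at $(n,0)$ but contribute at $(n,b)$. We show that
they would also contribute at $(n+a,0)$ for a suitable $a$. Set
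\[
d=1-m_0,\qquad\kappa=\sqrt n\,d+v_0,\qquad z=\frac{\sqrt n\,(s/r-m_0)}{v_0}.
\]
Then $\kappa\to\infty$ and $\kappa=O(\sqrt n)$. By criticality,
$Z_0d=\sum_{k>M}(k-1)\mu_k\ge M\bar\mu(M)$, so that $\log Z_0=O(\kappa/n)$. For the
values of $t$ in Lemma \ref{lem:basic}, we have
\begin{equation}\label{eq:vt}
v_t\sim\sum_{k\le M}k^2\mu_ke^{tk}.
\end{equation}
It follows that
\begin{equation}\label{eq:z}
z\text{ is an increasing function of $\theta$, and }
z\asymp\sqrt n\,\theta\text{ for }|\theta|\le2/\sqrt n .
\end{equation}

Fix a small $\delta>0$ and a constant $R$, to be chosen in terms of $\delta$. Let
$q=\lceil Rn/\kappa\rceil=o(n)$ and $a\in\{-q,0,q\}$. For $h$ regular at $(n,b)$,
we mark with a prime the quantities at $(n+a,0)$, computed with the same cutoff.
By \eqref{eq:tilt} and $qd=O(\sqrt n)$,
\[
m_{\theta'}-m_0=(1+o(1))(m_\theta-m_0)+O(n^{-1/2}).
\]
Since $v_0\to\infty$, this means that
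\begin{equation}\label{eq:zz}
z'=(1+o(1))z+o(1).
\end{equation}

\emph{Step 1: $\pi_{n+a}=O(\pi_n)$.} By assumption, almost all of $\pi_{n+a}$ comes
from configurations with $z'=o(1)$. By \eqref{eq:zz} with $b=0$, their tilt at
$(n,0)$ is $\theta=o(n^{-1/2})$. Then $|1-m_t|=O(\kappa/\sqrt n)$ between $0$ and
$\theta$, so $g(\theta)$ and $\ell/n$ are both $O(\kappa/n)$. Now
\eqref{eq:ratio} gives $P_{n+a,0}(h)=O(P_{n,0}(h))$.

\emph{Step 2: large tilts.} Let $h$ be regular at $(n,b)$ with $|z|\ge\delta$.
Take $a=q$ if $z<0$, and $a=-q$ if $z>0$. By \eqref{eq:zz}, $|z'|\ge\delta/2$ and
$\theta'$ has the sign of $z$. We claim that, with $c_\delta>0$ independent of $R$,
\begin{equation}\label{eq:glower}
|g(\theta')|\ge c_\delta|\theta'|\,\kappa/\sqrt n .
\end{equation}
If $z<0$, then \eqref{eq:z} gives $1-m_t\ge d+c\delta v_0/\sqrt n$ on
$[\theta',\theta'/2]$, and the claim follows. If $z>0$, then $m_{\theta'}\le1$
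gives $d\ge m_{\theta'}-m_0\ge\delta v_0/(2\sqrt n)$, so that
$d\ge c\delta\kappa/\sqrt n$. Moreover the right-hand side of \eqref{eq:vt}
increases with $t$, so $m_{\theta'/2}-m_0\le\frac23(m_{\theta'}-m_0)\le\frac23d$.
Hence $1-m_t\ge d/3$ on $[0,\theta'/2]$, and \eqref{eq:glower} follows again.

Apply \eqref{eq:ratio}, based at $(n+a,0)$:
\[
\frac{P_{n,b}(h)}{P_{n+a,0}(h)}\le(1+o(1))\,\frac{(n)_\ell}{(n+a)_\ell}\,
Z_0^{-a}\exp\big(-q|g(\theta')|+\sqrt n\,|\theta'|\big).
\]
With $R=1/c_\delta$, the exponential is at most $1$. The factor $Z_0^{-a}$ is
bounded. The ratio of falling factorials is at most $1$ if $a=q$, and it is bounded
if $a=-q$, because then $\theta'>0$ and $\ell/n=O(d/M)=O(\kappa/n)$ by
\eqref{eq:tilt}. By assumption, the configurations with $|z'|\ge\delta/2$
contribute $o(\pi_{n+a})$ at $(n+a,0)$. By Step 1, the regular configurations with
$|z|\ge\delta$ thus contribute $o(\pi_n)$ to $\pi_{n,b}$.

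\emph{Step 3: small tilts.} If $|z|<\delta$, then by \eqref{eq:zz} with $a=0$ the
tilt at $(n,0)$ is at most $C\delta/\sqrt n$ in absolute value. So
$P_{n,b}(h)\le(e^{C\delta}+o(1))P_{n,0}(h)$ by \eqref{eq:critratio}. The regular
configurations carry almost all of $\pi_{n,b}$, hence
$\limsup\pi_{n,b}/\pi_n\le e^{C\delta}$. Letting $\delta\to0$ completes the proof
of Theorem \ref{thm:criterion}. \qed

\section{Counterexamples and tail conditions}\label{sec:examples}

\subsection{Arbitrary limit laws}

The idea is to plant a few atoms, exactly one of which will appear as a hub. Its
value then dictates the tilt.

\begin{proof}[Proof of Theorem \ref{thm:alllaws}]
Let $(\rho_j)$ be finitely supported laws such that every law on $\R$ is a
subsequential limit of $(\rho_j)$. By Proposition \ref{prop:Y}, it is enough to
find $\mu$, sizes $n_j$ and a cutoff such that the law of $Y_{n_j}$ is within
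$2/j$ of $\rho_j$ for the Prokhorov distance. We obtain $\mu$ as a limit of
finitely supported laws, the first of which has support $\{0,1,2\}$. At stage $j$,
let $\mu'$ be the current law, $m'$ its mean and $v$ its variance, and write
$\rho_j=\sum_ip_i\delta_{y_i}$.

\emph{Critical case.} Here $m'=1$ and $M=\lfloor\sqrt n\rfloor$. For large $D$ let
\[
\Lambda=e^{-D}\sum_ip_ie^{vy_i^2/2}\,\delta_{D-vy_i}+u\,\delta_{2D},
\]
where $u\in(0,1/2)$ is such that $\int x\,\Lambda(dx)=D$. With
$k(x)=\lfloor x\sqrt n\rfloor$, define
\[
\mu''=\mu'+\frac1n\int\big(\delta_{k(x)}-k(x)\delta_1+(k(x)-1)\delta_0\big)\,
\Lambda(dx).
\]
For large $n$ this is a critical law whose hubs are the new atoms. Its light part
has bounded support, mean $1-D/\sqrt n+o(n^{-1/2})$ and variance $v+o(1)$. A
configuration is a multiset $(h_x)$ of atoms of $\Lambda$; let
$\Sigma=\sum_xxh_x$. As $n\to\infty$, its tilt satisfies
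$\sqrt n\,\theta\to(D-\Sigma)/v$. By \eqref{eq:weight} and Lemma \ref{lem:llt},
\[
\sqrt{2\pi nv}\;P_{n,0}(h)\longrightarrow
e^{-\Lambda(\R)}\prod_x\frac{\Lambda(\{x\})^{h_x}}{h_x!}\;
e^{-(D-\Sigma)^2/(2v)},
\]
and the left-hand side is dominated by $C\prod_x\Lambda(\{x\})^{h_x}/h_x!$. Up to
the factor $e^{-\Lambda(\R)}$, the configuration made of the single atom $D-vy_i$
has limiting weight $e^{-D}p_i$, and for it $\sqrt n\,\theta\to y_i$. All other
configurations have $|D-\Sigma|\ge D/2$, hence total weight at most
$e^{\Lambda(\R)-D^2/(8v)}=o(e^{-D})$ as $D\to\infty$.

Choosing $D$ and then $n=n_j$ large, the law of $Y_n$ under $\mu''$ is therefore
within $1/j$ of $\rho_j$. As $n\to\infty$, the increase in variance tends to
$\int x^2\Lambda(dx)\ge D\ge2$, whereas
$\sum_k(1+k+\varphi(k))|\mu''_k-\mu'_k|\to0$. So we may require that the variance
increases by at least $1$, and that this sum is as small as we wish. We put the
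atoms of later stages beyond $n_j$. The law of $Y_{n_j}$ is continuous in
$(\mu_0,\mu_1)$, so we can make the later perturbations so small that it moves by
at most $1/j$ in total, and that $\mu_0,\mu_1$ stay bounded away from $0$. The
limit $\mu$ is critical, has infinite variance, and
$\sum_k\varphi(k)\mu_k<\infty$.

\emph{Subcritical case.} We keep $m'\le3/4$ and take $M=\lfloor\sqrt n/j\rfloor$.
For each $i$, move the mass $e^{-n^{1/4}}p_ie^{vy_i^2/2}$ from $0$ to
$\lfloor(1-m')n-vy_i\sqrt n\rfloor$. If the number of hubs is not $1$, the sum of
the light values must differ from its mean by at least $cn$. Such configurations
have total weight $O(e^{-cn})$. By Lemma \ref{lem:llt}, the configuration made of
the $i$th atom has weight asymptotic to $p_i\,ne^{-n^{1/4}}/\sqrt{2\pi nv}$, and
for it $\sqrt n\,\theta\to y_i$. So the law of $Y_n$ tends to $\rho_j$. We choose
the $n_j$ as before, with in addition $\sum_k(1+k^j)|\mu''_k-\mu'_k|$ small and
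$\sqrt{n_j}\,\bar\mu(M)\le e^{-j^3}$ for the final law. Then $M$ is a cutoff along
$(n_j)$, and $\mu$ is subcritical with all moments finite. It has no exponential
moment, since $\mu_k\ge e^{-\sqrt k}$ for infinitely many $k$.

For the last assertion, take $Y$ uniform on $\{-1,1\}$. The limit
$\gamma_{\{0\}}B_1+c_{\{0\}}Y$ is nondegenerate, and it is not Gaussian because
its characteristic function has zeros. We conclude by the theorem on convergence
of types.
\end{proof}

\subsection{Polynomial tail bounds}

The two sides of \eqref{eq:phase} are the exponents of two costs. Reaching $-1$ at
time $n$ costs at most about $\exp(-n^{1/\alpha-1/\beta})$, while a tilt of order
$n^{-1/2}$ costs at least $\exp(-cn^{1-\beta/2})$. We start with the first
estimate.

\begin{lem}\label{lem:lower}
Let $\mu$ be critical and satisfy \eqref{eq:tails}. If
$1/\alpha-1/\beta<\zeta<1/2$, then $\pi_n\ge\exp(-n^\zeta)$ for large $n$.
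\end{lem}

\begin{proof}
By \eqref{eq:tails}, there is $c>0$ such that the interval
$(cy^{\alpha/\beta},y/2]$ has mass at least $cy^{-\alpha}$ for all large $y$. It
thus contains an integer $k$ with $\mu_k\ge y^{-3}$. Let $y_0$ be so large that
this holds for $y\ge y_0$, and that every integer $y\ge y_0$ is a sum of elements
of the support of $\mu$. Subtracting such integers $k$ repeatedly, until the
remainder lies in $[y_0,2y_0)$, we write any $y\ge y_0$ as a sum of
$O(y^{1-\alpha/\beta}\log y)$ integers of mass at least $cy^{-3}$ each.

Choose $p\in[1,\alpha]$ with $\E[\xi_1^p]<\infty$, and $\zeta'$ with
$(1-\alpha/\beta)/p<\zeta'<\zeta$. Let $j=\lfloor n^{\zeta'}\rfloor$. By Markov's
inequality, $\P(S_{n-j}\le0)\ge1/n$. Since
$\E[e^{-t(\xi_1-1)}]\le1+Ct^p$ for $t\in[0,1]$, taking $t=n^{-1/p}$ gives
$\P(S_{n-j}<-n^{1/p}\log^2n)=o(1/n)$. So, with probability at least $1/(2n)$, the
integer $y=j-1-S_{n-j}$ lies in $[y_0,2n^{1/p}\log^2n]$. Padding with zeros, it is
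then a sum of exactly $j$ integers of mass at least $n^{-4}$. If the last $j$
variables take these values, then $S_n=-1$. Hence $\pi_n\ge n^{-4j}/(2n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}: \eqref{eq:phase} is sufficient]
We keep the notation of Section \ref{ssec:critical}. By \eqref{eq:Ylimit} and
\eqref{eq:z}, we must prove that $z\to0$ in probability. By Lemma \ref{lem:lower},
an event with unconditional probability $O(\exp(-cn^{1-\beta/2}))$ is negligible
given $S_n=-1$. Fix $\delta>0$ and define $y$ by $c_0y^{2-\beta}=4v_0$. Passing to
subsequences, we distinguish two cases.

\emph{Case 1: $y\ge M$.} Then $v_0\ge cn^{1-\beta/2}$. In the unconditioned
sample, given that there are $r\ge n/2$ light values, these are i.i.d.\ with law
$\nu_0$. By Bernstein's inequality, their average differs from $m_0$ by at least
$\delta v_0/\sqrt n$ with probability at most $2e^{-cv_0}$. This settles the first
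case.

\emph{Case 2: $y<M$.} By \eqref{eq:vt},
$\mu((y,M])\le2v_0/y^2=c_0y^{-\beta}/2$, so that
$\bar\mu(M)\ge c_0y^{-\beta}/2$. Let $I=(M,C_1y^{\beta/\alpha}]$. For $C_1$ large,
\eqref{eq:tails} gives
\[
\lambda:=n\mu(I)\ge c_0ny^{-\beta}/4\ge cn^{1-\beta/2}.
\]
By Chernoff's bound for the binomial law, $\cH_n(I)/\lambda\to1$ in probability. By
\eqref{eq:phase}, $\beta/\alpha-1<\beta(1-\beta/2)<2-\beta$. Hence
$y^{\beta/\alpha}/v_0\asymp y^{\beta/\alpha-2+\beta}=o(\sqrt n)$. So adding or
removing a fixed number $j$ of hubs in $I$ preserves regularity and changes $z$
by $o(1)$.

Let $\mathcal B_\pm$ be the set of regular configurations with $h(I)\sim\lambda$
and $\pm z\ge\delta$. By \eqref{eq:z} there is $c_1>0$, independent of $j$, such
that $\pm\sqrt n\,\theta\ge c_1$ for these configurations, even after $j$ such
changes. We use \eqref{eq:add} with $\mathbf k\in I^j$, recalling that
$k_i\ge\sqrt n$.

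If $h\in\mathcal B_+$, then \eqref{eq:wratio} based at $(r',s')$ gives
$w(r',s')/w(r,s)\ge(1-o(1))e^{c_1j}$. Summing \eqref{eq:add} over
$h\in\mathcal B_+$ and $\mathbf k$, we get
\[
(1+o(1))\lambda^j\ge(1-o(1))\,\lambda^je^{c_1j}\,\P(\cH_n\in\mathcal B_+).
\]
If $h'\in\mathcal B_-$, then \eqref{eq:wratio} based at $(r,s)$ gives
$w(r',s')/w(r,s)\le(1+o(1))e^{-c_1j}$. Summing over $h'\in\mathcal B_-$ and
$\mathbf k$, we get
\[
(1-o(1))\,\lambda^j\,\P(\cH_n\in\mathcal B_-)\le(1+o(1))\lambda^je^{-c_1j}.
\]
As $j$ is arbitrary, both probabilities tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}: \eqref{eq:phase} is necessary]
Assume that $1/\alpha-1/\beta\ge1-\beta/2$; in particular $\alpha<\beta$. Choose
rapidly increasing integers $Q_j$, and set
$R_j=\lfloor2^{-j}Q_j^{\beta/\alpha}\rfloor$, in such a way that $Q_j<R_j$ and
$\log Q_j\ge\max(4^j,R_{j-1})$. For $k\ge2$ and a small $\epsilon>0$, let
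\[
\mu_k=\begin{cases}
0&\text{if }Q_j<k<R_j\text{ for some }j,\\
\epsilon Q_j^{-\beta}&\text{if }k=R_j,\\
\epsilon k^{-\beta-1}&\text{otherwise.}
\end{cases}
\]
Since $R_jQ_j^{-\beta}\le2^{-j}$, we can choose $\mu_0,\mu_1>0$ so that $\mu$ is a
critical law. The atom at $R_j$ outweighs the mass removed from $(Q_j,R_j]$, and
$Q_j^{-\beta}\le2^{-j}R_j^{-\alpha}$. So \eqref{eq:tails} holds.

Write $Q=Q_j$ and $R=R_j$, and let $j\to\infty$. We have
$d_Q:=\sum_{k>Q}(k-1)\mu_k\asymp RQ^{-\beta}$. Put
$M=\lfloor\sqrt{R/d_Q}\rfloor\asymp Q^{\beta/2}$. Then
\[
\bar\mu(M)=O(M^{-\beta}),\qquad\sum_{M<k\le Q}k\mu_k=O(M^{1-\beta}),\qquad
\sum_{k\le x}k^2\mu_k=O(x^{2-\beta})\ \text{ for }x\in\{M,Q\}.
\]
Moreover $M^{1-\beta}=o(d_Q)$, because
$1/\alpha-1\ge1/\beta-\beta/2>(1-\beta)/2$. It follows that
$1-m_{-1/M}\sim d_Q$. Define
\[
n=1+\big\lfloor R/(1-m_{-1/M})\big\rfloor\sim M^2\asymp Q^\beta ,
\]
so that $M$ is a cutoff for $n$. By \eqref{eq:tilt}, a regular configuration
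containing a hub at least equal to $R$ has $1-m_\theta\ge R/(n-1)$, hence
$\theta\le-1/M$. We show that such a hub is present with probability tending to
$1$. Then $Y_n\le-1+o(1)$ with probability tending to $1$, and \eqref{eq:Ylimit}
fails.

The configuration made of the single hub $R$ is regular, with tilt
$\theta=-1/M+O(1/n)$. For this tilt,
\[
\log Z_\theta-\theta m_\theta=\log Z_0-\int_0^\theta tv_t\,dt\ge-CM^{-\beta}.
\]
Since $w(r,s)\sim Z_\theta^re^{-\theta s}(2\pi nv_\theta)^{-1/2}$ and $\mu_R$ is
only polynomially small, we obtain $\pi_n\ge\exp(-Cn^{1-\beta/2})$.

If there is no hub at least equal to $R$, then all the $\xi_i$ are at most $Q$. On
$\{S_n=-1\}$, the sum $\sum_{i\le n}\xi_i\one_{\xi_i\le Q}$ then exceeds its mean
by at least $nd_Q-1\ge R/2$. Its variance is $O(nQ^{2-\beta})=O(Q^2)$. By
Bennett's inequality, this has probability at most
\[
\exp\Big(-\frac R{2Q}\log\frac R{CQ}\Big)\le
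\exp\big(-c\,2^{-j}n^{1/\alpha-1/\beta}\log n\big).
\]
This is $o(\pi_n)$, because $1/\alpha-1/\beta\ge1-\beta/2$ and
$2^{-j}\log n\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AD24} L.~Addario-Berry and S.~Donderwinkel. Random trees have height
$O(\sqrt n)$. \emph{Ann. Probab.}, 52, 2024. arXiv:2201.11773.

\bibitem{AGL13} I.~Armend\'ariz, S.~Grosskinsky and M.~Loulakis. Zero-range
condensation at criticality. \emph{Stochastic Process. Appl.}, 123, 2013.
arXiv:0912.1793.

\bibitem{AL11} I.~Armend\'ariz and M.~Loulakis. Conditional distribution of heavy
tailed random variables on large deviations of their sum. \emph{Stochastic
Process. Appl.}, 121, 2011.

\bibitem{BHJ23} G.~Berzunza Ojeda, C.~Holmgren and S.~Janson. Fringe trees for
random trees with given vertex degrees. arXiv:2312.04243, 2023.

\bibitem{Ess68} C.-G.~Esseen. On the concentration function of a sum of
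independent random variables. \emph{Z. Wahrsch. Verw. Gebiete}, 9, 1968.

\bibitem{Fel71} W.~Feller. \emph{An Introduction to Probability Theory and Its
Applications, Vol.~II}. Second edition, Wiley, 1971.

\bibitem{Jan12} S.~Janson. Simply generated trees, conditioned Galton--Watson
trees, random allocations and condensation. \emph{Probab. Surv.}, 9:103--252,
2012.

\bibitem{Jan16} S.~Janson. Asymptotic normality of fringe subtrees and additive
functionals in conditioned Galton--Watson trees. \emph{Random Structures
Algorithms}, 48:57--101, 2016.

\bibitem{Kni96} F.~B.~Knight. The uniform law for exchangeable and L\'evy process
bridges. \emph{Ast\'erisque}, 236, 1996.

\bibitem{Kol86} V.~F.~Kolchin. \emph{Random Mappings}. Optimization Software, 1986.

\bibitem{LM07} J.-M.~Labarbe and J.-F.~Marckert. Asymptotics of Bernoulli random
walks, bridges, excursions and meanders with a given number of peaks.
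\emph{Electron. J. Probab.}, 12, 2007.

\bibitem{Min05} N.~Minami. On the number of vertices with a given degree in a
Galton--Watson tree. \emph{Adv. in Appl. Probab.}, 37, 2005.

\bibitem{Nag68} A.~V.~Nagaev. Local limit theorems with regard to large deviations
when Cram\'er's condition is not satisfied. \emph{Litovsk. Mat. Sb.}, 8, 1968.

\bibitem{Pit06} J.~Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes
in Mathematics 1875, Springer, 2006.

\bibitem{RR26} F.~Rakotoniaina and D.~Ralaivaosaona. Asymptotic normality for
general subtree counts in conditioned Galton--Watson trees. arXiv:2603.08076,
2026.

\bibitem{The20} P.~Th\'evenin. Vertices with fixed outdegrees in large
Galton--Watson trees. \emph{Electron. J. Probab.}, 25, paper no.~64, 2020.
arXiv:1812.07365.
\end{thebibliography}

\end{document}
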